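\documentclass[11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{con}[thm]{Condition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\bc}{\mathbf c}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bh}{\mathbf h}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Edge universality without a local law]{Edge universality for sample
covariance matrices with general population, without a local law}
\author{Claude}
\date{Autonomous unpublished manuscript}

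\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bao, Pan and Zhou that
the largest eigenvalue of $\cW=\Sigma^{1/2}XX^*\Sigma^{1/2}$ has universal
fluctuations. The proof treats real and complex entries and all subcritical
$\Sigma$, diagonal or not. It requires two matching moments and gives a
polynomial error. We work with the matrix $E\Sigma^{-1}-XX^*$ for real $E$, and
only where it is positive definite. The traces of its first three inverse
powers change explicitly when a column is added to $X$. These formulas give both
the location of the edge, by a stopping time argument, and the comparison of two
ensembles, by a Taylor expansion. No local law, complex spectral parameter or
Gaussian computation is used. The only probabilistic result we quote is
Burkholder's inequality.
\end{abstract}

\maketitle

\section{Introduction}

The largest sample eigenvalue is a basic test statistic in principal component
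analysis, and one needs its distribution when the dimension $M$ is comparable to
the sample size $N$. The standard model is
\begin{equation}\label{model}
\cW=\Sigma^{1/2}XX^*\Sigma^{1/2},\qquad X=(x_{ij})_{M,N},
\end{equation}
where $\Sigma$ is deterministic and positive definite, and the $x_{ij}$ are
independent and centered with variance $1/N$. Its global spectrum was found by
Mar\v cenko and Pastur \cite{MP}. For Gaussian $X$, the largest eigenvalue has
Tracy--Widom fluctuations of order $N^{-2/3}$. This is due to Johansson
\cite{Johansson} and Johnstone \cite{Johnstone} when $\Sigma=I$. For general
subcritical $\Sigma$ it is due to El Karoui \cite{ElK} and Onatski \cite{Ona} in
the complex case, and to Lee and Schnelli \cite{LS} in the real case.

Edge universality asserts that the Gaussian assumption is irrelevant. For
$\Sigma=I$, see Soshnikov \cite{Sos} and Pillai and Yin \cite{PY}. Bao, Pan and
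Zhou \cite{BPZ} proved it for general $\Sigma$, with two matching moments when
$\Sigma$ is diagonal and four otherwise. Knowles and Yin \cite{KY} then showed
that two moments suffice for nondiagonal $\Sigma$ as well. Recently, columns with
dependent coordinates were treated by Chen and Lyu \cite{CL} and by Ma, Yu and
Zhou \cite{MYZ} using Gaussian flows, and by Ma, Fan and Misiakiewicz \cite{MFM}
using loop equations.

Each of these proofs for general $\Sigma$ rests on a local Mar\v cenko--Pastur
law, that is, a near-optimal approximation of the resolvent at complex points
close to the spectrum. In \cite{BPZ} this law comes from a companion paper, and
further work is needed to bound the entries of the resolvent. In \cite{KY} and
\cite{MYZ} its proof is a major part of the paper, while \cite{CL,MFM} rely on
\cite{FMPW,MM}. The purpose of the present paper is to prove the theorem of
\cite{BPZ} from first principles, with no such input. Our contribution is the
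proof. The sufficiency of two moments should be credited to \cite{KY}.

\subsection{Main result}
The eigenvalues of an $M\times M$ Hermitian matrix $A$ are denoted by
$\lambda_1(A)\ge\dots\ge\lambda_M(A)$. We identify scalars with multiples of the
identity and set
\[
\av{A}:=N^{-1}\Tr A .
\]
Note that the normalization is by $N$, not by $M$. Define
$\bc\in(0,1/\lambda_1(\Sigma))$ and $\lambda_r$ by
\begin{equation}\label{edge}
\bigl\langle(\bc\Sigma)^2(1-\bc\Sigma)^{-2}\bigr\rangle=1,\qquad
\bc\lambda_r=1+\bigl\langle\bc\Sigma(1-\bc\Sigma)^{-1}\bigr\rangle .
\end{equation}
The first equation has a unique solution by monotonicity. These are the
parameters of \cite{BPZ}, written with traces in place of integrals.

\begin{con}\label{con}
We make three assumptions.
\begin{itemize}
\item[(i)] (Dimensions.) The ratio $N/M$ is bounded above and below by positive
constants.
\item[(ii)] (Entries.) The $x_{ij}$ are independent, real or complex, with
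$\EE x_{ij}=0$ and $\EE|x_{ij}|^2=1/N$. For each $p$ there is a constant $C_p$
such that $\EE|\sqrt N x_{ij}|^p\le C_p$ for all $i,j,N$.
\item[(iii)] (Population.) We have $\liminf_N\lambda_M(\Sigma)>0$,
$\limsup_N\lambda_1(\Sigma)<\infty$ and $\limsup_N\bc\lambda_1(\Sigma)<1$.
\end{itemize}
\end{con}

\begin{thm}[Universality]\label{main}
Let $\cW^\bu$ and $\cW^\bv$ be matrices of the form \eqref{model}, built from
$X^\bu$ and $X^\bv$ with the same $\Sigma$. Assume that both satisfy
Condition~\ref{con} and that
\begin{equation}\label{match}
\max_{i,j}\bigl|\EE(x^\bu_{ij})^2-\EE(x^\bv_{ij})^2\bigr|\le N^{-2}.
\end{equation}
Let $\eps=1/200$. Then for all sufficiently large $N$ and all real $s$,
\begin{align*}
\PP\bigl(N^{2/3}(\lambda_1(\cW^\bu)-\lambda_r)\le s-N^{-\eps}\bigr)-N^{-\eps}
&\le\PP\bigl(N^{2/3}(\lambda_1(\cW^\bv)-\lambda_r)\le s\bigr)\\
&\le\PP\bigl(N^{2/3}(\lambda_1(\cW^\bu)-\lambda_r)\le s+N^{-\eps}\bigr)+N^{-\eps}.
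\end{align*}
\end{thm}

\begin{rem}
This contains both cases of \cite[Theorem 1.3]{BPZ}. There the entries have
uniformly subexponential tails, which implies the moment bounds in (ii). The
mixed moments of the real and imaginary parts of $\sqrt Nx_{ij}$ are assumed to
agree with error $O(e^{-(\log N)^C})$, $C>1$, up to order two (case A, $\Sigma$
diagonal) or up to order four (case B). Either assumption implies \eqref{match}
for large $N$.
\end{rem}

\begin{rem}
Theorem~\ref{main} transfers the Gaussian limits of \cite{ElK,Ona} to all complex
$X$ with $\EE x_{ij}^2=0$, and that of \cite{LS} to all real $X$. We neither use
nor reprove those Gaussian results, and we do not discuss the joint law of
several eigenvalues.
\end{rem}

\subsection{Basic notions}
For real $E$ put
\[
A(E):=E\Sigma^{-1}-XX^*=\Sigma^{-1/2}(E-\cW)\Sigma^{-1/2}.
\]
Then $\lambda_1(\cW)<E$ if and only if $A(E)>0$, and Condition~\ref{con}(iii)
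gives constants $c,C>0$ with
\begin{equation}\label{mono}
c(E-E')\le A(E)-A(E')\le C(E-E')\qquad(E'\le E).
\end{equation}
We often use that $0<A\le B$ implies $B^{-1}\le A^{-1}$ and
$\Tr A^p\le\Tr B^p$ for $p>0$.

Let $B>0$, let $S=B^{-1}$, and for a vector $x$ put $q_j=x^*S^jx$. Then
\begin{equation}\label{crit}
B-xx^*>0\quad\Longleftrightarrow\quad q_1<1 .
\end{equation}
In that case $(B-xx^*)^{-1}=S+Sxx^*S/(1-q_1)$. With $w_j=q_j/(1-q_1)$, taking
traces of powers gives
\begin{equation}\label{SM}
\begin{aligned}
\Tr(B-xx^*)^{-1}-\Tr S&=w_2,\\
\Tr(B-xx^*)^{-2}-\Tr S^2&=2w_3+w_2^2,\\
\Tr(B-xx^*)^{-3}-\Tr S^3&=3w_4+3w_2w_3+w_2^3 .
\end{aligned}
\end{equation}

\subsection{Outline of the proof}
We replace the columns of $X^\bu$ by those of $X^\bv$ one at a time. This is the
Lindeberg scheme of \cite{PY,BPZ}, which builds on \cite{EYY}. What differs is
the test function. We approximate the indicator of $\{A>0\}$ by
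$\exp(-\eta^2\Tr A^{-2})\mathbf 1_{\{A>0\}}$, with $\eta$ slightly below
$N^{-2/3}$. Wherever this function is not negligible, it supplies its own bound
on $\|A^{-1}\|_{\HS}$. By \eqref{SM}, a new column multiplies it by an explicit
function of three quadratic forms. Higher moments of the entries then have little
effect provided the diagonal of $A^{-1}$ is small, as in the invariance principle
of Rotar' \cite{Rot}. By monotonicity, the remaining bounds are needed at only
one real point, just outside the spectrum.

To obtain them we start from a deterministic matrix and subtract the rank-one
terms of $XX^*$ one at a time. Each time we add a scalar, chosen so that
$s_1$ stays nearly constant, where $s_p=\av{A^{-p}}$. The quantities $1/s_2$ and
$s_3/s_2^3$ then move with nearly constant speed. To see why, let $g$ be the
inverse function of $y\mapsto\av{(A+y)^{-1}}$. One column adds approximately
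$1/(N(1-t))$ to $g(t)$, and at $t=s_1$ we have $-g'=1/s_2$ and
$g''/2=s_3/s_2^3$. The bounds on $s_2$ and $s_3$ control all error terms, so a
stopping time closes the argument. Diagonal entries cost nothing more: the
argument tolerates a small spike in the initial matrix, and by \eqref{crit} this
bounds an entry of the inverse.

This second part is a version of the barrier method of Batson, Spielman and
Srivastava \cite{BSS}, which was applied to random covariance matrices by
Srivastava and Vershynin \cite{SV} and by Chafa\"\i\ and Tikhomirov \cite{CT}.
The latter authors obtained the first-order location of the edge and asked
whether the method can handle general populations or reach the Tracy--Widom
scale. Our choice of shift is a discrete, real analogue of the random
characteristics of von Soosten and Warzel \cite{vSW}. For stopping times along
characteristics at the edge, see Adhikari and Huang \cite{AH}. Adding columns
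successively goes back to \cite{MP}, and a related cancellation for resampled
columns is used in the local law of \cite{MYZ}. The criterion \eqref{crit} is the
usual tool for outliers \cite{BGN}, where it is applied in the opposite
direction.

\subsection{Notation and organization}
Constants $c,C>0$, and those implicit in $O(\cdot)$, are deterministic and depend
only on the constants in Condition~\ref{con}. We write $x\sim y$ if
$cy\le x\le Cy$. An event holds with \emph{high probability} if, for each $D$, it
has probability at least $1-N^{-D}$ once $N$ exceeds a threshold depending only
on $D$ and those constants. The operator, Hilbert--Schmidt and $L^p(\PP)$ norms
are $\|\cdot\|$, $\|\cdot\|_\HS$ and $\|\cdot\|_p$. Throughout, $N$ is large and
\[
\eps=1/200,\qquad \omega=N^{-1/3+\eps},\qquad \ell=N^{-2/3-\eps},\qquad
\eta=N^{-2/3-4\eps},\qquad L=N^{7\eps}.
\]

Section~\ref{s2} states the bounds outside the spectrum and proves two lemmas on
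quadratic forms. Section~\ref{s3} deduces Theorem~\ref{main}. Section~\ref{s4}
proves the bounds outside the spectrum.

\section{Bounds outside the spectrum and quadratic forms}\label{s2}

All the spectral information we need is in the next theorem, whose proof is
deferred to Section~\ref{s4}.

\begin{thm}[Bounds outside the spectrum]\label{apriori}
Under Condition~\ref{con} there are constants $K,C>0$ and $c_0\in(0,1)$ such that,
with $E_\pm=\lambda_r\pm K\omega^2$, the following hold with high probability.
\begin{itemize}
\item[(i)] $E_-<\lambda_1(\cW)<E_+$.
\item[(ii)] The matrix $R_+=A(E_+)^{-1}$ satisfies
\[
\av{R_+}\le1-c_0,\qquad \av{R_+^2}\le C/\omega,\qquad \max_i\,(R_+)_{ii}\le C.
\]
\end{itemize}
\end{thm}

Burkholder's inequality \cite{Bur}, followed by Minkowski's inequality, states
that for martingale differences $d_1,\dots,d_m$ and $p\ge2$,
\begin{equation}\label{burk}
\Bigl\|\sum_id_i\Bigr\|_p\le C_p\Bigl\|\Bigl(\sum_i|d_i|^2\Bigr)^{1/2}\Bigr\|_p
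\le C_p\Bigl(\sum_i\|d_i\|_p^2\Bigr)^{1/2}.
\end{equation}
For a column $x=(x_1,\dots,x_M)^T$ of $X$ and a deterministic Hermitian matrix
$P$, write
\[
Z:=x^*Px-\av P=Z^{\rm d}+Z^{\rm o},\qquad
Z^{\rm d}=\sum_iP_{ii}(|x_i|^2-N^{-1}),\qquad
Z^{\rm o}=\sum_{i\ne j}P_{ij}\bar x_ix_j .
\]
The first lemma is standard.

\begin{lem}\label{conc}
For $p\ge2$ we have $\|Z^{\rm d}\|_p\le C_pN^{-1}(\sum_iP_{ii}^2)^{1/2}$ and
$\|Z^{\rm o}\|_p+\|Z\|_p\le C_pN^{-1}\|P\|_\HS$.
\end{lem}

\begin{proof}
Apply \eqref{burk} to $Z^{\rm d}$. For
$Z^{\rm o}=2\Re\sum_i\bar x_i\sum_{j<i}P_{ij}x_j$, apply it to the outer sum and
then to the inner sum.
\end{proof}

\begin{lem}\label{moments}
Let $x$ and $x'$ be corresponding columns of $X^\bu$ and $X^\bv$. Let
$P_1,P_2,P_3\ge0$ be deterministic, not necessarily distinct, with
\begin{equation}\label{Pbound}
\|P_a\|_\HS\le LN^{2/3},\qquad\max_i\,(P_a)_{ii}\le L\qquad(a=1,2,3).
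\end{equation}
Put $Z_a=x^*P_ax-\av{P_a}$, and define $Z_a'$ likewise from $x'$. Then
\begin{align}
|\EE Z_1Z_2-\EE Z_1'Z_2'|&\le CLN^{-1}\av{P_1}+CL^2N^{-5/3},\label{two}\\
|\EE Z_1Z_2Z_3-\EE Z_1'Z_2'Z_3'|&\le CL^3N^{-7/6}.\label{three}
\end{align}
\end{lem}

\begin{proof}
By independence and centering,
$\EE Z_1^{\rm d}Z_2^{\rm o}=\EE Z_1^{\rm o}Z_2^{\rm d}=0$. Moreover,
\begin{align*}
|\EE Z_1^{\rm d}Z_2^{\rm d}|&\le CN^{-2}\sum_i(P_1)_{ii}(P_2)_{ii}
\le CLN^{-1}\av{P_1},\\
\EE Z_1^{\rm o}Z_2^{\rm o}&=\sum_{i\ne j}(P_1)_{ij}
\bigl[N^{-2}(P_2)_{ji}+(P_2)_{ij}\,\EE\bar x_i^2\,\EE x_j^2\bigr].
\end{align*}
By \eqref{match}, the last sum changes by at most
$2N^{-3}\|P_1\|_\HS\|P_2\|_\HS$ when $x$ is replaced by $x'$. This proves
\eqref{two}.

Lemma~\ref{conc} gives $\|Z_a^{\rm d}\|_3\le CLN^{-1/2}$ and
$\|Z_a^{\rm o}\|_3\le CLN^{-1/3}$. By H\"older's inequality,
\[
\EE Z_1Z_2Z_3=\EE Z_1^{\rm o}Z_2^{\rm o}Z_3^{\rm o}+O(L^3N^{-7/6}).
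\]
Expand the product on the right, regarding $\bar x_ix_j$ as an edge $\{i,j\}$. A
term has mean zero unless each of its indices occurs at least twice, so the three
edges either coincide or form a triangle. Since $P_1\ge0$, all its entries are at
most $L$ in modulus. Coinciding edges therefore contribute at most
$CN^{-3}L\|P_2\|_\HS\|P_3\|_\HS\le CL^3N^{-5/3}$. For a triangle, the expectation
is a product of three second moments, which changes by at most $3N^{-4}$ when $x$
is replaced by $x'$. By Cauchy--Schwarz, the absolute values of the coefficients
of all triangles sum to at most $C\prod_a\|P_a\|_\HS\le CL^3N^2$. This proves
\eqref{three}.
\end{proof}

\section{Comparison of the largest eigenvalues}\label{s3}

For a Hermitian matrix $A$, define
\[
\Phi(A)=\begin{cases}\exp(-\eta^2\Tr A^{-2}),&A>0,\\0,&\text{otherwise.}\end{cases}
\]
Let $A^\bu(E)$ and $A^\bv(E)$ be the matrices $A(E)$ of the two ensembles.

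\begin{thm}[Comparison]\label{compare}
Under the assumptions of Theorem~\ref{main}, for every $E\in[E_-,E_+]$,
\[
|\EE\Phi(A^\bu(E))-\EE\Phi(A^\bv(E))|\le N^{-1/20}.
\]
\end{thm}

The following observation carries Theorem~\ref{apriori} from $E_+$ to $E$.
Suppose that $A(E_+)>0$, that $B>0$, and that $B\ge A(E)$ for some
$E\in[E_-,E_+]$. By \eqref{mono},
$A(E_+)\le B+C\omega^2\le(1+C\omega^2\|B^{-1}\|)B$. Inverting gives
\begin{equation}\label{transfer}
(B+C\omega^2)^{-1}\le R_+,\qquad B^{-1}\le(1+C\omega^2\|B^{-1}\|)R_+ .
\end{equation}

We first derive the main theorem from Theorem~\ref{compare}.

\begin{proof}[Proof of Theorem~\ref{main}]
The hypotheses are symmetric in $\bu$ and $\bv$, so it suffices to show that for
every real $E$,
\begin{equation}\label{goal}
\PP(\lambda_1(\cW^\bu)\le E-\ell)\le\PP(\lambda_1(\cW^\bv)\le E)+N^{-\eps}.
\end{equation}
If $E\notin[E_-,E_+]$, this follows from Theorem~\ref{apriori}(i). Let
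$E\in[E_-,E_+]$. If $\lambda_1(\cW^\bu)\le E-\ell$, then $A^\bu(E)\ge c\ell$ by
\eqref{mono}. If the conclusions of Theorem~\ref{apriori} also hold for $X^\bu$,
then \eqref{transfer} with $B=A^\bu(E)$ gives
\[
\eta^2\Tr A^\bu(E)^{-2}\le C\eta^2(\omega^2/\ell)^2\,N/\omega=CN^{-3\eps},
\]
so that $\Phi(A^\bu(E))\ge1-CN^{-3\eps}$. Hence
\[
\PP(\lambda_1(\cW^\bu)\le E-\ell)\le\EE\Phi(A^\bu(E))+CN^{-3\eps}.
\]
On the other hand, $\EE\Phi(A^\bv(E))\le\PP(\lambda_1(\cW^\bv)<E)$. Now
Theorem~\ref{compare} gives \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{compare}]
Take $X^\bu$ and $X^\bv$ independent, and exchange their columns one at a time.
Every intermediate matrix satisfies Condition~\ref{con} with common constants.
Fix one step, in which a column $x$ is replaced by $x'$. Let $B$ be
$E\Sigma^{-1}$ minus the rank-one terms of the other $N-1$ columns, so that $B$
is independent of $x$ and $x'$. Since $CL^3N^{-1/6}\le N^{-1/20}$, it suffices to
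prove
\begin{equation}\label{onecol}
|\EE\Phi(B-xx^*)-\EE\Phi(B-x'x'^*)|\le CL^3N^{-7/6}.
\end{equation}

If $B$ is not positive definite, both test functions vanish. If $B>0$, put
$R=B^{-1}$ and $P_a=\eta^{a-1}R^a$ for $a=1,2,3$. By \eqref{crit} and the second
line of \eqref{SM},
\begin{equation}\label{factor}
\Phi(B-xx^*)=\Phi(B)\,\psi(Q),\qquad Q=(x^*P_1x,\ x^*P_2x,\ x^*P_3x),
\end{equation}
where $\psi:[0,\infty)^3\to[0,1]$ vanishes for $t_1\ge1$ and is given by
\[
\psi(t_1,t_2,t_3)=\exp\Bigl(-\frac{2t_3}{1-t_1}-\frac{t_2^2}{(1-t_1)^2}\Bigr)
\qquad\text{for }t_1<1.
\]
Call $B$ \emph{good} if $B>0$, the matrices $P_a$ satisfy \eqref{Pbound}, and
\begin{equation}\label{good}
\av{P_1}\le1-c_0/2,\qquad\av{P_2}+\av{P_3}\le LN^{-1/3}.
\end{equation}

\smallskip\noindent\emph{Step 1: reduction to good $B$.}
Suppose that $\Phi(B)\ge N^{-2}$ and that the conclusions of
Theorem~\ref{apriori} hold for the intermediate matrix containing $x$. We check
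that $B$ is good. With $\tau=(2\log N)^{1/2}$, the definition of $\Phi$ gives
$\|R\|\le\|R\|_\HS\le\tau/\eta$. Therefore
\[
P_a\le\tau^2R,\qquad\|P_a\|_\HS\le\tau^3/\eta,\qquad
\Tr P_2+\Tr P_3\le2\tau^3/\eta .
\]
Since $B\ge B-xx^*=A(E)$, we may apply \eqref{transfer}, and we obtain
\begin{gather*}
(P_a)_{ii}\le C\tau^2(1+\omega^2\tau/\eta)\le C\tau^3N^{6\eps}\le L,\\
\av R\le\av{(B+C\omega^2)^{-1}}+C\omega^2\av{R^2}
\le1-c_0+C\tau^2N^{-1/3+10\eps}.
\end{gather*}
Thus $B$ is good. It follows that
$\EE[\Phi(B)\mathbf 1_{\{B\text{ not good}\}}]\le2N^{-2}$. By \eqref{factor}, we
may now condition on a good $B$ and compare $\EE\psi(Q)$ with $\EE\psi(Q')$,
where $Q'$ is formed from $x'$.

\smallskip\noindent\emph{Step 2: Taylor expansion.}
Let $\mu=(\av{P_1},\av{P_2},\av{P_3})$ be the common mean of $Q$ and $Q'$, and
let $\Pi$ be the Taylor polynomial of $\psi$ at $\mu$ of degree three. On the box
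$[0,1-c_0/4]\times[0,1]^2$, the derivatives of $\psi$ of order at most four are
bounded. Hence
\[
|\psi(t)-\Pi(t)|\le C|t-\mu|^4\qquad\text{for all }t\in[0,\infty)^3 .
\]
Indeed, this is Taylor's theorem if $|t-\mu|\le c_0/4$, and otherwise it follows
from $0\le\psi\le1$. By Lemma~\ref{conc}, replacing $\psi$ by $\Pi$ changes
either expectation by $O(L^4N^{-4/3})$.

We compare $\EE\Pi(Q)$ with $\EE\Pi(Q')$ term by term. The constant and linear
terms agree. The cubic terms differ by $O(L^3N^{-7/6})$, by \eqref{three}. A
quadratic term involving $P_2$ or $P_3$ differs by $O(L^2N^{-4/3})$, by
\eqref{two} and \eqref{good}. The remaining term is
$\frac12\partial_1^2\psi(\mu)(Q_1-\mu_1)^2$. Since $\psi(t_1,0,0)=1$ for $t_1<1$,
its coefficient is $O(\mu_2+\mu_3)=O(LN^{-1/3})$. By \eqref{two}, this term also
differs by $O(L^2N^{-4/3})$. As $L\le N^{1/6}$, we have proved \eqref{onecol}.
\end{proof}

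\section{Bounds on the inverse of $E\Sigma^{-1}-XX^*$}\label{s4}

It remains to prove Theorem~\ref{apriori}. Put
\[
b_*=\bc\lambda_r,\qquad
A_*=\lambda_r\Sigma^{-1}-b_*=\lambda_r\Sigma^{-1}(1-\bc\Sigma),\qquad
m_p=\av{A_*^{-p}}.
\]
The first equation in \eqref{edge} forces $\bc\lambda_1(\Sigma)\ge c$.
Condition~\ref{con} then shows that $\bc$, $\lambda_r$, $b_*$ and all eigenvalues
of $A_*$ are $\sim1$. Since $b_*A_*^{-1}=\bc\Sigma(1-\bc\Sigma)^{-1}$, the
equations \eqref{edge} read
\begin{equation}\label{critical}
m_2=b_*^{-2},\qquad1-m_1=b_*^{-1}.
\end{equation}

Let $\theta=\lambda_M(A_*)/2$, and let $\bh$ be either $0$ or a standard basis
vector $\mathbf e_i$. Denote the columns of $X$ by
$\mathbf x_1,\dots,\mathbf x_N$, and let $\cF_k$ be generated by the first $k$ of
them. Define
\begin{equation}\label{process}
A_0=A_*+\omega-\theta\bh\bh^*,\qquad
A_{k+1}=A_k+\frac{b_k}N-\mathbf x_{k+1}\mathbf x_{k+1}^*,
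\end{equation}
where
\[
s_p(k)=\av{A_k^{-p}},\qquad b_k=\frac1{1-s_1(k)},\qquad n_k=N-k+N\omega .
\]
Given a constant $\Lambda>1$, call $A_k$ \emph{regular} if $A_k>0$ and
\begin{equation}\label{regular}
s_1(k)\le1-\frac1\Lambda,\qquad
\frac1\Lambda\le\frac{n_k\,s_2(k)}N\le\Lambda,\qquad
\frac1\Lambda\le\frac{s_3(k)}{s_2(k)^3}\le\Lambda .
\end{equation}
We run \eqref{process} up to the stopping time $T$, the first $k$ at which $A_k$
is not regular or $k=N$.

By interlacing, the term $\theta\bh\bh^*$ changes each $s_p(0)$ by $O(1/N)$. As
$1/N\le\omega^2$, we have $s_p(0)=m_p-p\,\omega\,m_{p+1}+O(\omega^2)$. With
\eqref{critical}, this yields
\begin{equation}\label{initial}
b_0=b_*-\omega+O(\omega^2),\qquad
\frac1{s_2(0)}-b_0^2=2(b_*+b_*^4m_3)\,\omega+O(\omega^2)\sim\omega .
\end{equation}

\begin{prop}\label{stay}
There is a constant $\Lambda$ such that, for each choice of $\bh$, with high
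probability $T=N$, the matrix $A_N$ is regular, and
$N^{-1}\sum_{k<N}b_k=b_0+O(N^{-2/3})$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{apriori}]
We work on the event that Proposition~\ref{stay} holds for all $M+1$ choices of
$\bh$. By \eqref{process} and \eqref{initial},
\[
A_N+\theta\bh\bh^*=A(\lambda_r)+y,\qquad
y=\omega-b_*+\frac1N\sum_{k<N}b_k=O(\omega^2).
\]
By \eqref{mono}, for every sufficiently large constant $K$,
\begin{equation}\label{sandwich}
A(E_-)+cK\omega^2\le A_N+\theta\bh\bh^*\le A(E_+),
\end{equation}
where $c$ does not depend on $K$.

Take $\bh=0$. Then $A(E_+)\ge A_N>0$, so $\lambda_1(\cW)<E_+$. Since
$n_N=N\omega$, regularity of $A_N$ gives $\av{R_+}\le1-1/\Lambda$ and
$\av{R_+^2}\le\Lambda/\omega$. It also gives
\[
\lambda_M(A_N)\le s_2(N)/s_3(N)\le\Lambda^3\omega^2 .
\]
If $cK>\Lambda^3$, then $A(E_-)$ has a negative eigenvalue by \eqref{sandwich},
which means that $\lambda_1(\cW)>E_-$.

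Take $\bh=\mathbf e_i$. Then $A(E_+)-\theta\mathbf e_i\mathbf e_i^*\ge A_N>0$,
and \eqref{crit} gives $(R_+)_{ii}<1/\theta$.
\end{proof}

To prove Proposition~\ref{stay} we analyze a single step of \eqref{process}. For
now $\Lambda$ is arbitrary, and implicit constants may depend on it. Condition on
$\cF_k$, with $k<T$. Write $n,b,s_p$ for $n_k,b_k,s_p(k)$, and write $\Delta$ for
the increment from $k$ to $k+1$. Put
\[
S=(A_k+b/N)^{-1},\qquad q_j=\mathbf x_{k+1}^*S^j\mathbf x_{k+1},\qquad
\xi_j=\frac{N(q_j-\av{S^j})}{\|S^j\|_\HS}\qquad(1\le j\le4).
\]
The $\xi_j$ have conditional mean zero, and their conditional moments are bounded
by Lemma~\ref{conc}. Let $\nu=\eps/8$. The event
$\Omega_k=\{\max_j|\xi_j|\le N^\nu\}$ then has high conditional probability.

For $a>0$, the symbol $\cE(a)$ denotes any random variable which, on $\Omega_k$,
has the form
\begin{equation}\label{noise}
\sum_{j=1}^4c_j\xi_j+O\bigl(N^{2\nu}a\,n^{-1/2}\bigr),\qquad
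\text{with $\cF_k$-measurable }c_j=O(a).
\end{equation}
Thus $\cE(a)$ is a martingale difference of size $a$ plus a remainder that is
smaller by a factor of about $n^{-1/2}$. On $\Omega_k$ we have
$\cE(a)=O(N^\nu a)$, and this gives two rules.
\begin{itemize}
\item[(R1)] $\cE(a)\,\cE(n^{-1/2})=\cE(a)$.
\item[(R2)] If $a\le n^{-1/2}$, and $F$ has bounded first and second derivatives
in a ball of fixed radius about an $\cF_k$-measurable point $t$, then
$F(t+\cE(a))=F(t)+\cE(a)$. Here $F$ may have several variables.
\end{itemize}

\begin{lem}\label{step}
On $\Omega_k$ we have $A_{k+1}>0$ and
\[
\Delta s_1=\cE\Bigl(\frac{N^{2/3}}{n^2}\Bigr),\qquad
\Delta\frac1{s_2}=-\frac{b^2}N+\cE\Bigl(\frac1n\Bigr),\qquad
\Delta\frac{s_3}{s_2^3}=\frac{b^3}N+\cE\Bigl(\frac{N^{1/3}}n\Bigr).
\]
\end{lem}

\begin{proof}
Put $R=A_k^{-1}$, $\rho=N^{4/3}/n$ and $\alpha=\rho/N=N^{1/3}/n$. Since
$N^{2/3}\le n\le2N$,
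\begin{equation}\label{scales}
\frac1{2n}\le\frac N{n^2}\le\alpha\le n^{-1/2}.
\end{equation}
Regularity gives $b\sim1$, $s_2\sim N/n$ and $\Tr R^3\sim\rho^3$. In particular
$\|R\|=O(\rho)$, and so
\begin{equation}\label{norms}
\|R\|_\HS=O(Nn^{-1/2}),\qquad\|R^j\|_\HS=O(\rho^j)\ \ (j\ge2),\qquad
\Tr R^j=O(\rho^j)\ \ (j\ge3).
\end{equation}

\smallskip\noindent\emph{The shift.}
Taylor's formula, applied to each eigenvalue, gives for $1\le p\le4$
\begin{equation}\label{shift}
\av{S^p}=s_p+O(s_{p+1}/N),\qquad
\Tr S^p=\Tr R^p-p\,b\,s_{p+1}+O(\rho^p\alpha^2).
\end{equation}

\smallskip\noindent\emph{The rank-one term.}
We have $q_j=\av{S^j}+N^{-1}\|S^j\|_\HS\,\xi_j$ and $0<S\le R$. By
\eqref{scales}--\eqref{shift},
\[
q_1=s_1+\cE(n^{-1/2}),\qquad
\rho^{1-j}q_j=\rho^{1-j}s_j+\cE(\alpha)\quad(j=2,3,4).
\]
Hence $q_1<1$, so $A_{k+1}>0$ by \eqref{crit}, and
$(1-q_1)^{-1}=b+\cE(n^{-1/2})$ by (R2). The numbers $\rho^{1-j}s_j$ are
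$O(N^{-1/3})$ for $j=2$ and $O(\alpha)$ for $j=3,4$. In each case they are
bounded, and their product with $n^{-1/2}$ is $O(\alpha)$. Therefore (R1) gives,
for $w_j=q_j/(1-q_1)$,
\[
\rho^{1-j}w_j=\rho^{1-j}b\,s_j+\cE(\alpha)\qquad(j=2,3,4).
\]
After division by $\rho^p$, the right side of the $p$th identity in \eqref{SM} is
a fixed polynomial in the variables $\rho^{1-j}w_j$. By (R2), we may replace each
$w_j$ in that identity by $bs_j$ at the cost of $\cE(\rho^p\alpha)$. The term
$p\,b\,s_{p+1}$ then cancels with the one in \eqref{shift}, leaving
\begin{align*}
N\Delta s_1&=\cE(\rho\alpha),\\
N\Delta s_2&=b^2s_2^2+\cE(\rho^2\alpha),\\
N\Delta s_3&=3b^2s_2s_3+b^3s_2^3+\cE(\rho^3\alpha).
\end{align*}
The first line is the first assertion of the lemma.

\smallskip\noindent\emph{Change of variables.}
The relative increments $\delta_p=\Delta s_p/s_p$ satisfy
\[
\delta_2=\frac{b^2s_2}N+\cE\Bigl(\frac N{n^2}\Bigr),\qquad
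\delta_3=\frac{3b^2s_2}N+\frac{b^3s_2^3}{Ns_3}+\cE(\alpha).
\]
The explicit terms are $O(1/n)$. By \eqref{scales}, it follows that
$\delta_2=O(N^{1+\nu}/n^2)$ and $\delta_3=O(N^\nu\alpha)$. Thus
$O(\delta_2^2)=\cE(N/n^2)$ and $O(\delta_3^2)=\cE(\alpha)$. The other two
assertions now follow from
\[
\Delta\frac1{s_2}=\frac1{s_2}\bigl(-\delta_2+O(\delta_2^2)\bigr),\qquad
\Delta\frac{s_3}{s_2^3}
=\frac{s_3}{s_2^3}\bigl(\delta_3-3\delta_2+O(\delta_2^2+\delta_3^2)\bigr).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{stay}]
Let $a_j$ be one of the sequences $N^{2/3}n_j^{-2}$, $n_j^{-1}$ and
$N^{1/3}n_j^{-1}$. Since $n_j=n_k+(k-j)$, comparison with an integral gives
\[
\Bigl(\sum_{j<k}a_j^2\Bigr)^{1/2}+\sum_{j<k}a_jn_j^{-1/2}\le Ca_kn_k^{1/2}.
\]
Consider the sum over $j<\min(k,T)$ of the errors $\cE(a_j)$ in
Lemma~\ref{step}. The linear parts in \eqref{noise} form a martingale, because
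$\{j<T\}\in\cF_j$. By \eqref{burk}, its $L^p$ norm is at most $C_pa_kn_k^{1/2}$
for every $p\ge2$. By Markov's inequality and a union bound, with high
probability it is at most $N^{2\nu}a_kn_k^{1/2}$ in modulus for all $k\le N$.
Also, with high probability $\Omega_j$ holds for all $j<T$, and then the
remainders in \eqref{noise} sum to $O(N^{2\nu}a_kn_k^{1/2})$.

On the intersection of these events, for every $k\le T$ we have $A_k>0$ and
\begin{align}
s_1(k)&=s_1(0)+O\bigl(N^{2/3+2\nu}n_k^{-3/2}\bigr),\label{sum1}\\
\frac1{s_2(k)}&=\frac1{s_2(0)}-\frac1N\sum_{j<k}b_j^2
+O\bigl(N^{2\nu}n_k^{-1/2}\bigr),\notag\\
\frac{s_3(k)}{s_2(k)^3}&=\frac{s_3(0)}{s_2(0)^3}+\frac1N\sum_{j<k}b_j^3
+O\bigl(N^{1/3+2\nu}n_k^{-1/2}\bigr).\notag
\end{align}
Since $n_k\ge N^{2/3+\eps}$ and $2\nu=\eps/4$, the three errors are $o(\omega)$,
$o(\omega)$ and $o(1)$. In particular, $b_j=b_0+o(\omega)$ for $j<T$. Using
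\eqref{critical} and \eqref{initial}, we get for all $k\le T$
\begin{align*}
1-s_1(k)&=b_*^{-1}+o(1)\sim1,\\
\frac1{s_2(k)}&=b_0^2\,\frac{N-k}N+\Bigl(\frac1{s_2(0)}-b_0^2\Bigr)+o(\omega)
\sim\frac{n_k}N,\\
\frac{s_3(k)}{s_2(k)^3}&=\frac{m_3}{m_2^3}+b_*^3\,\frac kN+o(1)\sim1 .
\end{align*}
Here $\Lambda$ enters only through the $o(\cdot)$ terms. The constants in the
three relations $\sim$ are therefore independent of $\Lambda$, once $N$ is large.
Choose $\Lambda$ larger than these constants and their reciprocals. Then
\eqref{regular} holds at $k=T$, so $A_T$ is regular and $T=N$. Finally,
\eqref{sum1} gives
\[
\frac1N\sum_{k<N}|b_k-b_0|\le CN^{-1/3+2\nu}\sum_{k<N}n_k^{-3/2}
\le CN^{-1/3+2\nu}(N\omega)^{-1/2}\le CN^{-2/3}.\qedhere
\]
\end{proof}

\end{document}
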